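\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remk}{Remark}[section]

\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mt}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\numberwithin{equation}{section}

\begin{document}

\title[Polyconvex gradient flows with arbitrary data]{Polyconvex gradient flows: Lipschitz solutions for all data and nonuniqueness under the energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $m,n\ge2$ we construct a smooth strongly polyconvex function $F$ on $\M^{m\times n}$ such that every Lipschitz map on a space-time cylinder is a weak* limit of Lipschitz, nowhere $C^1$ solutions of the gradient flow that have the same boundary values and obey the local energy identity. For a dense set of initial data, uncountably many solutions also satisfy the energy equality from the initial time. The Hessian of $F$ is bounded unless $m=n=2$, in which case it can be made to grow arbitrarily slowly. This is optimal: for every strongly polyconvex function of quadratic growth on $\M^{2\times2}$, some Lipschitz initial datum admits no Lipschitz solution.
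\end{abstract}

\maketitle

\section{Introduction}

Let $m,n\ge2$, let $\M=\M^{m\times n}$ denote the real $m\times n$ matrices, and let $\Omega\subset\R^n$ be a bounded Lipschitz domain. A function $F\colon\M\to\R$ is \emph{strongly polyconvex} if, for some $\nu>0$, $F(A)-\nu|A|^2$ is a convex function of the minors of $A$. The $L^2$ gradient flow of the energy $\mathcal E(u)=\int_\Omega F(Du)\,dx$ is the system
\begin{equation}\label{GF}
u_t=\dv DF(Du)\quad\mbox{in }\Omega_T=\Omega\times(0,T).
\end{equation}
By a \emph{Lipschitz solution} we mean a distributional solution in $W^{1,\infty}(\Omega_T;\R^m)$. The initial-boundary value problem with datum $u_0$ asks in addition that
\begin{equation}\label{IB}
u(x,t)=u_0(x)\quad\mbox{if $t=0$ or $x\in\partial\Omega$.}
\end{equation}
Smooth solutions of \eqref{GF} obey the \emph{local energy identity}
\begin{equation}\label{LE}
\partial_tF(Du)-\dv\big(DF(Du)^Tu_t\big)+|u_t|^2=0,
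\end{equation}
and, under \eqref{IB}, the \emph{energy equality}
\begin{equation}\label{GE}
\mathcal E(u(\cdot,t))+\int_0^t\!\!\int_\Omega|u_t|^2=\mathcal E(u_0)\qquad(0\le t\le T).
\end{equation}

Minimizers of $\mathcal E$ are partially regular by Evans \cite{Ev}. Critical points need not be: Lipschitz, nowhere $C^1$ examples are due to M\"uller \& \v Sver\'ak \cite{MS} for quasiconvex $F$ and to Sz\'ekelyhidi \cite{Sz} for polyconvex $F$; see also \cite{LY}. M\"uller, Rieger \& \v Sver\'ak \cite{MRS} obtained parabolic examples with a small forcing term.

For the unforced flow, Yan \cite{Y1,Y2} found a smooth strongly polyconvex $F$ on $\M^{2\times2}$ and a smooth $u_0$ for which a sequence of Lipschitz solutions of \eqref{GF}--\eqref{IB} converges weakly* to a non-solution. He later made the solutions nowhere $C^1$ \cite{Y3}, and Guo, Kim \& Yan \cite{GKY} extended nonuniqueness and nonregularity to all $m,n\ge2$. These results have two limitations. The data must be $C^1$ and carry a subsolution with values in one fixed bounded set. Moreover, no energy condition is imposed; as observed in \cite{Y3}, the solutions constructed there rise above their initial energy.

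We remove both limitations. Fix any nondecreasing unbounded function $\omega\colon[0,\infty)\to[1,\infty)$.

\begin{thm}\label{T1}
For all $m,n\ge2$ there is a smooth strongly polyconvex function $F$ on $\M^{m\times n}$, satisfying
\begin{equation}\label{growth}
|D^2F(A)|\le\begin{cases}C&\mbox{if }(m,n)\ne(2,2),\\ C\,\omega(|A|)&\mbox{if }m=n=2,\end{cases}
\end{equation}
with the following property. For any $\Omega$ and $T$, any $\bar u\in W^{1,\infty}(\Omega_T;\R^m)$ and any $\sigma>\|\bar u_t\|_{L^\infty}$, the map $\bar u$ is the weak* limit in $W^{1,\infty}$ of a sequence of Lipschitz solutions $u$ of \eqref{GF} such that
\begin{itemize}
\item[(a)] $u=\bar u$ on $\partial\Omega_T$;
\item[(b)] $|u_t|=\sigma$ almost everywhere, and \eqref{LE} holds in distributions;
\item[(c)] $u\in C((0,T);W^{1,p}(\Omega;\R^m))$ for all $p<\infty$;
\item[(d)] for every $t\in(0,T)$, the essential oscillation of $Du(\cdot,t)$ is at least $1$ on every ball in $\Omega$.
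\end{itemize}
\end{thm}

Thus, for a single $F$, problem \eqref{GF}--\eqref{IB} has infinitely many Lipschitz solutions for \emph{every} Lipschitz $u_0$, and their weak* limits include all Lipschitz maps that satisfy \eqref{IB}.

The energy of these solutions may jump at $t=0$. This cannot be avoided for all data: if $u_0$ is affine, it is the unique minimizer with its boundary values, so only the stationary solution satisfies \eqref{GE}. It can be avoided for a dense set of data. Call a Lipschitz solution of \eqref{GF}--\eqref{IB} an \emph{energy solution} if it lies in $C([0,T];W^{1,2})$ and satisfies \eqref{LE} and \eqref{GE}.

\begin{thm}\label{T2}
Let $F$ be the function constructed for Theorem \ref{T1}. Every $v\in W^{1,\infty}(\Omega;\R^m)$ is a weak* limit of Lipschitz data $u_0$, equal to $v$ on $\partial\Omega$, for which
\begin{itemize}
\item[(a)] there are uncountably many energy solutions, no two of which agree on any cylinder $\Omega\times(0,\tau)$;
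\item[(b)] some sequence of energy solutions converges weakly* to a map that does not solve \eqref{GF}.
\end{itemize}
All these solutions have property {\rm(d)} of Theorem \ref{T1}.
\end{thm}

The exception in \eqref{growth} is necessary.

\begin{thm}\label{T3}
Let $m=n=2$, and let $F\in C^1$ be strongly polyconvex with $|F(A)|\le C(1+|A|^2)$. Then
\begin{itemize}
\item[(a)] some map in $C_c^\infty(\Omega_T;\R^2)$ is not an $L^2$ limit of Lipschitz solutions of \eqref{GF};
\item[(b)] for some Lipschitz $u_0$ there is no Lipschitz solution of \eqref{GF} with $u(\cdot,0)=u_0$, however small $T$ is.
\end{itemize}
\end{thm}

The proofs start from a $T_N$-configuration. For $m=n=2$ we use the five-point configuration of \cite{Y1}, and otherwise a new six-point one. The nondegeneracy analysis of \cite{MS,Sz,Y1,GKY} is replaced by a finite family of perturbed configurations, one pair for each vertex of a cube. Obtaining openness from several configurations is an idea that also appears in \cite{Ki,FS}. We then glue infinitely many dilations of this family into one integrand. The wave cone and potentials are those of \cite{GKY}, enlarged by the energy density and its flux. Prescribing a quadratic quantity, and working on every time slice, follows De Lellis \& Sz\'ekelyhidi's treatment \cite{DS} of the Euler equations. We make no claim about the identities coming from inner variations in $x$, for which see \cite{DDKT}.

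\section{A special loop supported by a polyconvex function}

Let $M(A)$ be the vector of $2\times2$ minors of $A$. In this paper a \emph{null Lagrangian} is a function $\ell(A)=c+\langle Q,A\rangle+d\cdot M(A)$, and $\ell^\circ=d\cdot M$ is its quadratic part. Such a function is affine on the planes $A+a\otimes\R^n$ and $A+\R^m\otimes\xi$. For $\xi\in\R^n\setminus\{0\}$ let
\[
\Lambda_\xi=\{(a\otimes\xi,b)\in\M\times\M:\ a\in\R^m,\ b\xi=0\}.
\]

\begin{defn}
A \emph{node} is a pair $(A,\ell)$ of a matrix and a null Lagrangian. Its \emph{position} is $X=(A,D\ell(A))$ and its \emph{height} is $\ell(A)$. A finite set of nodes $(A_j,\ell_j)$ is \emph{admissible} if
\begin{gather}
\ell_i(A_i)>\ell_j(A_i)\quad(i\ne j),\label{N1}\\
\ell_j(0)<0<\ell_j(A_j)\quad\mbox{for all }j,\label{N2}
\end{gather}
and, when $(m,n)\neq(2,2)$, also
\begin{equation}\label{N3}
\ell_i(A_i)>\ell_j^\circ(A_i)\quad\mbox{for all }i,j.
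\end{equation}
\end{defn}

These conditions are open. Any small change of the position and height of a node can be realized by moving $A$ and adding a small affine function to $\ell$.

\begin{defn}
A \emph{path} is a sequence $P_0,\dots,P_N\in\M\times\M$ with
\[
P_i=P_{i-1}+\tau_i(P_{i-1}-X_i),\qquad P_{i-1}-X_i\in\Lambda_{\xi_i},\qquad\tau_i>0,
\]
where the $X_i$ are positions of nodes, not necessarily distinct. We call $\xi_i$ the \emph{direction} of the $i$th step. The path is a \emph{loop} if $P_N=P_0$.
\end{defn}

A $T_N$-configuration is a loop: one runs along its inner polygon, each step moving away from one of the $N$ points.

\begin{pro}\label{loop}
Some admissible set carries a loop, starting at a point $P^*=(0,B^*)$, whose first two steps have nonparallel directions and nonzero $A$-components.
\end{pro}

\begin{proof}
{\bf Case 1:} $m=n=2$. The data of \cite[Proposition 2.1]{Y1} read as follows in our notation.
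\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
j&A_j&B_j&c_j&d_j&\kappa_j&\xi_j\\\hline
1&\mt{-4}{0}{-6}{0}&\mt{0}{138}{0}{328}&0&58&2&(1,0)\\
2&\mt{-2}{-15}{-3}{-15}&\mt{-495}{69}{246}{164}&-3650&-7.5&3&(0,1)\\
3&\mt{2}{-1}{-3}{-5}&\mt{-1781}{1685}{-1230}{1476}&-3318&772&4&(1,1)\\
4&\mt{2}{8}{0}{7}&\mt{571}{188}{-246}{492}&5044&57&3&(1,4)\\
5&\mt{0}{0}{2}{1}&\mt{189}{-378}{246}{-492}&580&376&2&(2,1)
\end{array}
\]
That proposition states that the functions
\[
\ell_j(A)=c_j+\langle B_j,A-A_j\rangle+d_j\det(A-A_j)
\]
satisfy \eqref{N1}, and that $(A_j,B_j)=C_1+\dots+C_{j-1}+\kappa_jC_j$ with $C_j\in\Lambda_{\xi_j}$ and $\sum C_j=0$. Each $C_j$ has nonzero $A$-component. The partial sums $C_1+\dots+C_j$, taken for $j=5,4,\dots,0$, form a loop starting at $0$, with step parameters $1/(\kappa_j-1)$.

To obtain \eqref{N2}, choose $i$ with $\ell_i(0)$ maximal and put
\[
\ell_*(A)=\ell_i(A)+\epsilon\big(1-2\langle A,A_i\rangle/|A_i|^2\big).
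\]
For small $\epsilon>0$ the functions $\ell_j-\ell_*$ satisfy \eqref{N1} and \eqref{N2}. Positions change by the affine map $(A,B)\mapsto(A,B-D\ell_*(A))$. Its linear part preserves each $\Lambda_\xi$, since $D\ell_*^\circ(a\otimes\xi)\xi=0$. So it takes the loop to a loop of the required kind.

{\bf Case 2:} $(m,n)\ne(2,2)$. Choose pairwise nonparallel $a_1,a_2,a_3\in\R^m$ and pairwise nonparallel $\xi_1,\xi_2,\xi_3\in\R^n$, with one of the two triples linearly independent. The map $\iota(x)=\sum x_ia_i\otimes\xi_i$ is injective on $\R^3$, with adjoint $\iota^*B=(a_i\cdot B\xi_i)_i$. We need two facts.

(i) Every polynomial of degree two in $x$ without square terms equals $\ell\circ\iota$ for a null Lagrangian $\ell$. Indeed,
\[
M(\iota x)=\sum_{i<l}x_ix_l\,(a_i\wedge a_l)\otimes(\xi_i\wedge\xi_l),
\]
and the three tensors are independent. By adding a linear function that vanishes on the range of $\iota$, we can make $D\ell$, at one given point $\iota x$, equal to any $B$ with $\iota^*B=\nabla(\ell\circ\iota)(x)$.

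(ii) If $y\in\R^3$ and $y_i=0$, then $y=\iota^*b$ for some $b$ with $b\xi_i=0$. Indeed, if $\{i,l,l'\}=\{1,2,3\}$, the $l$th unit vector comes from $b=a\otimes\eta$ with $a\perp a_{l'}$, $\eta\perp\xi_i$ and $a\cdot a_l=\eta\cdot\xi_l=1$.

Let $\kappa$ be large. Define the orthogonal map $g(x)=(-x_3,x_1,x_2)$, so that $g^3=-I$, and set
\[
h(x)=-2\kappa^2+4\kappa x_1-(\kappa-1)x_1x_2-(\kappa+1)x_1x_3,\qquad x^j=g^j(\kappa,1,1).
\]
Then $x^1=(-1,\kappa,1)$, $x^2=(-1,-1,\kappa)$, $x^{j+3}=-x^j$, and
\begin{equation}\label{hv}
\begin{gathered}
h(x^0)=0,\qquad h(x^1)=h(x^2)=-\kappa^2-4\kappa+1,\\
h(x^3)=-8\kappa^2,\qquad h(x^4)=h(x^5)=-\kappa^2+4\kappa+1.
\end{gathered}
\end{equation}
The gradient of $h\circ g^{-j}$ at $x^j$ is $y^j=g^j(2\kappa,\kappa-\kappa^2,-\kappa-\kappa^2)$. Put
\[
\bar x^j=g^j(1,1,1),\qquad\bar y^j=2\kappa\,g^j(1,0,-1),\qquad\tau=2/(\kappa-1).
\]
Direct substitution gives
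\[
(\bar x^1-\bar x^0,\ \bar y^1-\bar y^0)=\big((-2,0,0),(0,2\kappa,2\kappa)\big)=\tau(\bar x^0-x^0,\ \bar y^0-y^0),
\]
and applying $g^j$ gives the corresponding identity for step $j$. In that step only one coordinate $\bar x_i$ changes, and $\bar y_i$ does not. By (ii), the increments of $(\bar x^j,\bar y^j)$ for $j=0,1,2$ lift to elements of $\Lambda_{\xi_1},\Lambda_{\xi_2},\Lambda_{\xi_3}$. For $j=3,4,5$ we use their negatives.

Set $x^*=(0,1,1)$ and $L(x)=-\frac74\kappa^2+\kappa(x_1+\frac12x_2-\frac12x_3)$. The lifted increments define a closed hexagon $P^j=(\iota(\bar x^j-x^*),B^j)$ with $\iota^*B^j=\bar y^j-\nabla L$. By (i) there are nodes $(A_j,\ell_j)$, $0\le j\le5$, with positions $P^j-(P^{j+1}-P^j)/\tau$ and
\[
A_j=\iota(x^j-x^*),\qquad\ell_j(\iota(x-x^*))=h(g^{-j}x)-L(x).
\]
The hexagon is then a loop. We start it at the midpoint of $P^0P^1$, whose $A$-component is $0$; the node $j=0$ is thus used first and last.

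Inequality \eqref{N1} follows from \eqref{hv}. As $\kappa\to\infty$ we have $\kappa^{-2}\ell_j(0)\to-2+\frac74<0$. The quadratic parts of the functions $\kappa^{-1}h\circ g^{-j}$ are, up to coefficients of size $1/\kappa$,
\[
-x_1(x_2+x_3),\qquad x_2(x_1-x_3),\qquad x_3(x_1+x_2).
\]
Evaluating them at $x^i-x^*$, and using $\ell_i(A_i)=-L(x^i)$, we find
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
i&0&1&2&3&4&5\\\hline
\lim\kappa^{-2}\ell_i(A_i)&\frac34&\frac54&\frac94&\frac{11}4&\frac94&\frac54\\
\lim\kappa^{-2}\max_j\ell_j^\circ(A_i)&0&1&2&2&2&1
\end{array}
\]
Hence \eqref{N2} and \eqref{N3} hold for large $\kappa$.
\end{proof}

\section{The perturbations of the loop}

The first two steps of the loop can be replaced by a detour that uses only new nodes.

\begin{lem}\label{detour}
Suppose an admissible set carries a path $P_0,P_1,P_2$ whose steps have nonparallel directions and nonzero $A$-components. Then one can add $2n$ nodes, keeping the set admissible, so that the new nodes carry a path from $P_0$ to $P_2$ whose directions span $\R^n$.
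\end{lem}

\begin{proof}
Consider one of the two steps. It has a node $(A,\ell)$ with position $X$ and goes from $X+C$ to $X+(1+\tau)C$, where $C=(a\otimes\xi,b)\in\Lambda_\xi$, $a\ne0$ and $|\xi|=1$. For $\eta\perp\xi$ define
\[
\dot C(\eta)=\big(a\otimes\eta,\ a\otimes\eta-(b\eta)\otimes\xi\big),\qquad C(\eta)=C+\dot C(\eta)-\big(0,|\eta|^2a\otimes\xi\big).
\]
Multiplying the second component of $C(\eta)$ by $\xi+\eta$ gives zero, so $C(\eta)\in\Lambda_{\xi+\eta}$.

Let $\eta_1,\dots,\eta_{n-1}$ be a basis of $\xi^\perp$ and let $\eta_n=-\sum_{i<n}\eta_i$. Replace the step by $n$ steps with increments $\frac\tau nC(\epsilon\eta_i)$ and parameters $\tau/(ns_i)$, where $s_i=1+(i-1)\tau/n$. The directions $\xi+\epsilon\eta_i$ span $\R^n$. The end point moves by $(0,O(\epsilon^2))$. The $i$th new step requires a node with position
\begin{equation}\label{pos}
(A^i,B^i)=X+\epsilon\dot C(\zeta_i)+(0,O(\epsilon^2)),\qquad\zeta_i=\frac\tau n\sum_{l<i}\eta_l-s_i\eta_i.
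\end{equation}
The vectors $\zeta_0:=0,\zeta_1,\dots,\zeta_n$ are distinct, as their coordinates in the basis show.

Do this for both steps. The total error $(0,\beta)$ at the end point has size $O(\epsilon^2)$. Choose one new direction from each group, say $\xi'$ and $\xi''$. They are uniformly nonparallel, so $\beta=\beta'+\beta''$ with $\beta'\xi'=\beta''\xi''=0$ and $\beta',\beta''=O(\epsilon^2)$. Subtract $(0,\beta')$ and $(0,\beta'')$ from the corresponding increments. The path now ends at $P_2$, and \eqref{pos} still holds.

Define $\ell^i=\ell+h_i$, where $h_i$ is affine with
\[
h_i(A^i)=\tfrac12\epsilon^2|a|^2|\zeta_i|^2,\qquad Dh_i=B^i-D\ell(A^i),
\]
and put $(A^0,\ell^0)=(A,\ell)$. Since $\ell$ is affine on $A+a\otimes\R^n$, for fixed $\eta\perp\xi$ we have
\[
\langle Dh_i,a\otimes\eta\rangle=\langle B^i-D\ell(A),a\otimes\eta\rangle=\epsilon|a|^2\zeta_i\cdot\eta+O(\epsilon^2).
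\]
As $A^l-A^i=\epsilon a\otimes(\zeta_l-\zeta_i)$, it follows that for $0\le i\ne l\le n$ and small $\epsilon$,
\[
\ell^l(A^l)-\ell^i(A^l)=\tfrac12\epsilon^2|a|^2|\zeta_l-\zeta_i|^2+O(\epsilon^3)>0.
\]
All other admissibility inequalities hold by continuity, because $(A^i,\ell^i)\to(A,\ell)$ as $\epsilon\to0$.
\end{proof}

Along a path whose nodes have heights $H_1,\dots,H_N$, we transport an energy variable by
\begin{equation}\label{erec}
e_i=e_{i-1}+\tau_i(e_{i-1}-H_i).
\end{equation}
Then $e_0=\vartheta e_N+(1-\vartheta)\bar H$, where $\vartheta=\prod(1+\tau_i)^{-1}<1$ and $\bar H$ is an average of the heights with positive weights. We say that the path \emph{joins} $(P_0,e_0)$ to $(P_N,e_N)$. Below, $|\cdot|_\infty$ is the maximum norm in the standard coordinates.

\begin{pro}\label{cube}
There are an admissible set and numbers $e^*\in\R$, $\delta>0$ with the following property. For each vertex $P$ of the cube $\{|P-P^*|_\infty\le\delta\}$ there are numbers $e_P^-<e^*-\delta$ and $e_P^+>e^*+\delta$, and paths joining $(P,e_P^-)$ and $(P,e_P^+)$ to $(P^*,e^*)$.
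\end{pro}

\begin{proof}
Let $I=2^{2mn}$ be the number of vertices. Apply Lemma \ref{detour} $2I$ times in succession to the first two steps of the loop in Proposition \ref{loop}. This gives $2I$ loops at $P^*$ in one admissible set. Each begins with $2n$ \emph{private} steps, whose nodes are used by no other loop.

Perturb the heights of private nodes so that the $2I$ averages $\bar H$ are distinct. Choose $e^*$ strictly between the $I$ smallest and the $I$ largest. With $e_N=e^*$, we get $e_0<e^*$ for $I$ loops and $e_0>e^*$ for the other $I$. Assign one loop of each kind to each vertex.

The private directions of a loop span $\R^n$, so the corresponding spaces $\Lambda_\xi$ sum to $\M\times\M$. We may therefore change the private increments by $O(\delta)$, within these spaces, so that the path starts at the assigned vertex and its private part ends where it did before. Keep the parameters $\tau_i$ and the heights fixed. Only private positions move, by $O(\delta)$, and $e_0$ is unchanged. It remains to take $\delta$ small.
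\end{proof}

\section{The construction of polyconvex functions $F$}

Let $(A_j,\ell_j)$, $1\le j\le J$, be the admissible set of Proposition \ref{cube}.

\begin{pro}\label{F}
There are a smooth strongly polyconvex function $F$ satisfying \eqref{growth}, and numbers $R_k\to\infty$ and $\lambda_k\ge1$, such that the functions $F_k(A)=\lambda_k^{-1}R_k^{-2}F(R_kA)$ satisfy
\begin{equation}\label{jets}
F_k(A_j)=\ell_j(A_j),\qquad DF_k(A_j)=D\ell_j(A_j)\qquad\mbox{for all }j,k.
\end{equation}
\end{pro}

\begin{proof}
{\bf Step 1: a family of polyconvex functions.} Put
\[
\ell_{j,s}(A)=\ell_j(A)-s\big(2\langle A_j,A\rangle-|A_j|^2\big).
\]
By admissibility there are $\nu,r>0$ and $\theta\in(\frac12,1)$ such that, for $0\le s\le\nu$,
\begin{equation}\label{strict}
\ell_{j,s}<0\mbox{ on }\{|A|\le r\},\qquad\max\{0,\ell_{i,s}(A_j)\}<\theta\ell_{j,s}(A_j)\quad(i\ne j),
\end{equation}
and, when $(m,n)\ne(2,2)$,
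\begin{equation}\label{strict2}
\nu|A_j|^2+\max\{0,\ell_i^\circ(A_j)\}<\theta\ell_{j,s}(A_j)\quad\mbox{for all }i,j.
\end{equation}
These inequalities persist if $\theta$ is increased. Note that $|A_j|>r$. Fix $\rho>\max\{1,2|A_1|,\dots,2|A_J|\}$ so large that
\[
\ell_{j,s}(A)\le\ell_j^\circ(A)+\tfrac\nu2|A|^2\qquad(|A|\ge\rho,\ 0\le s\le\nu).
\]
The scales will satisfy $rR_1\ge1$, $R_1\geq 1$ and $rR_{k+1}\ge2\rho R_k$. Define
\[
f_{j,k}(A)=\lambda_kR_k^2\,\ell_{j,\nu/\lambda_k}(A/R_k)\qquad(k\ge1).
\]
We now choose $\lambda_k$, $R_k$ and a background family $\mathcal B$ such that $b=\sup\mathcal B$ satisfies
\begin{equation}\label{back}
f_{j,k}\le\theta b\ \mbox{ on }\{|A|\ge\rho R_k\},\qquad b(R_kA_j)<\theta f_{j,k}(R_kA_j).
\end{equation}

If $(m,n)\ne(2,2)$, let $\lambda_k=1$, and let $\mathcal B$ consist of $1+\nu|A|^2$ and the functions $\nu|A|^2+\ell_j^\circ(A)$. For $|A|\ge\rho R_k$ we have $f_{j,k}\le b-\frac\nu2|A|^2$ and $b\le C|A|^2$. This gives the first part of \eqref{back} once $\theta$ is close to $1$. The second part follows from \eqref{strict2} if $R_1$ is large.

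If $m=n=2$, choose $C_0$ with $\ell_{j,s}(A)\le\frac12C_0(|A|^2-\rho^2/4)$ for $|A|\ge\rho$. Let $\lambda_k=\lambda^k$ with $\lambda\ge4$, and let $\mathcal B$ consist of
\[
g_0=1+|A|^2,\qquad g_k=C_0\lambda^k\big(|A|^2-\rho^2R_k^2/4\big)\quad(k\ge1).
\]
Then $f_{j,k}\le g_k/2$ for $|A|\ge\rho R_k$. At $R_kA_j$ we have $g_l<0$ for $l\ge k$, and $g_l\le C\lambda^{k-1}R_k^2$ for $l<k$, with $C$ independent of $\lambda$ and of the scales. So \eqref{back} holds for large $\lambda$. Now choose the scales so large that $\omega(rR_k)\ge\lambda^k$.

Let $\mathcal F=\mathcal B\cup\{f_{j,k}\}$, and consider the shell $S_k=\{rR_k\le|A|\le rR_{k+1}\}$, which contains the points $R_kA_j$. On $S_k$ we have $f_{j,l}<0$ for $l>k$ and $f_{j,l}\le\theta b$ for $l<k$. When $m=n=2$, we also have $g_l<0$ for $l>k$ and $g_l\le g_{k-1}/2$ for $1\le l\le k-2$. Consequently, with constants independent of $k$:
\begin{itemize}
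\item[(i)] on $S_k$ we have $b\ge c\lambda_k|A|^2$; at most $2J+3$ members of $\mathcal F$ exceed $\theta b$ somewhere on $S_k$, and these satisfy $|D^if|\le C\lambda_k|A|^{2-i}$ there for $i=0,1,2$;
\item[(ii)] at $R_kA_j$, every member of $\mathcal F$ other than $f_{j,k}$ is less than $\theta f_{j,k}$.
\end{itemize}

{\bf Step 2: a smooth maximum.} Fix $\theta'\in(\theta,1)$ and a smooth convex function $\Theta$ on $\R$ that vanishes exactly on $(-\infty,\theta']$ and has $\Theta(1)=1$. Each $f\in\mathcal F$ is, in the obvious way, a smooth convex function of $y=(A,M(A))$. On a bounded set of the whole $y$-space, all but finitely many of these functions are negative, and one of them is at least $1$. Hence the equation
\begin{equation}\label{G}
\sum_{f\in\mathcal F}\Theta\big(f(y)/G\big)=1
\end{equation}
has a unique solution $G=G(y)>0$, and $G\ge\sup\mathcal F$. Since $s\Theta'(s)\ge\Theta(s)$, the ratios $s_f=f/G$ satisfy $\sum s_f\Theta'(s_f)\ge1$. So $G$ is smooth by the implicit function theorem.

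The function $(s,\mu)\mapsto\mu\Theta(s/\mu)$ is convex for $\mu>0$ and nondecreasing in $s$. The epigraph of $G$ is $\{(y,\mu):\mu>0,\ \sum\mu\Theta(f(y)/\mu)\le\mu\}$, so $G$ is convex. Thus
\[
F(A)=\nu|A|^2+G(A,M(A))
\]
is smooth and strongly polyconvex. By (ii), $G=f_{j,k}$ near $R_kA_j$, which gives \eqref{jets}.

Finally, view $G$ as a function of $A$. Differentiating \eqref{G} gives
\[
DG=\frac{\sum\Theta'(s_f)Df}{\sum s_f\Theta'(s_f)}.
\]
On $S_k$ only the members counted in (i) contribute, and for the contributing terms $\theta'\le s_f\le1$. We obtain successively $|DG|\le C\lambda_k|A|$, $|Ds_f|\le C/|A|$ and $|D^2G|\le C\lambda_k$. This proves \eqref{growth}.
\end{proof}

\section{The open sets $\Sigma$ and $\W$}

Given a cone $\Gamma$ and a set $O$, a \emph{$\Gamma$-laminate in $O$ with barycenter $z$} is a finite list of weights and atoms $(\mu_i,z_i)$ obtained from $(1,z)$ by finitely many splittings. A splitting replaces an atom by the end points of a segment having that atom in its interior, with weights that preserve mass and mean. The segment must lie in $O$ and have direction in $\Gamma$.

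We first work with $Y=(A,B,e)$, the cone $\Lambda=\bigcup_\xi\Lambda_\xi\times\R$, and the set $K=\{(A,DF(A),F(A)):A\in\M\}$. Let $\mathcal Q_k$ be the image of the open cube
\[
\mathcal Q=\{|P-P^*|_\infty<\delta,\ |e-e^*|<\delta\}
\]
under the map $(A,B,e)\mapsto(R_kA,\lambda_kR_kB,\lambda_kR_k^2e)$.

\begin{lem}\label{Sigma}
For each $k$ there is a bounded open set $\Sigma\supset\mathcal Q_k$ with the following property. For all $Y\in\Sigma$ and $\epsilon>0$ there is a $\Lambda$-laminate $(\mu_i,Y_i)$ in $\Sigma$ with barycenter $Y$ and $\sum\mu_i\dist(Y_i,K)<\epsilon$, two of whose atoms have $A$-components at distance at least $\delta R_k$.
\end{lem}

\begin{proof}
The scaling preserves $\Lambda$, so we may replace $F$, $\mathcal Q_k$ and $\delta R_k$ by $F_k$, $\mathcal Q$ and $\delta$. By \eqref{jets}, the position and height of each node then form a point of $K$.

The function $a\mapsto F(A+a\otimes\xi)-a\cdot B\xi$ is smooth and uniformly convex. Hence $Y+\Lambda_\xi\times\R$ meets $K$ in exactly one point $\pi_\xi Y$, which depends continuously on $Y$. For $s>0$ put
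\[
\Phi_{\xi,s}(Y)=\pi_\xi Y+s(Y-\pi_\xi Y).
\]
Since $\pi_\xi\circ\Phi_{\xi,s}=\pi_\xi$, this map is a homeomorphism with inverse $\Phi_{\xi,1/s}$. Along a path, $\Phi_{\xi_i,1+\tau_i}$ takes $(P_{i-1},e_{i-1})$ to $(P_i,e_i)$, by \eqref{erec}.

For each of the finitely many paths in Proposition \ref{cube}, let $V_0$ be the open cube of half-side $\delta'$ centered at its starting point $(P,e_P^\pm)$, and let $V_i=\Phi_{\xi_i,1+\tau_i}(V_{i-1})$. Choose $\delta'$ so small that $V_N\subset\mathcal Q$ for every path. Define $\Sigma$ as the union of the following sets:
\begin{itemize}
\item the cube $\mathcal Q$;
\item the columns $\{(P',e):|P'-P|_\infty<\delta',\ e_P^--\delta'<e<e_P^++\delta'\}$, one for each vertex $P$;
\item the sets $\Phi_{\xi_i,s}(V_{i-1})$, for all paths, all steps $i$ and $0<s\le1+\tau_i$.
\end{itemize}
This set is open and bounded.

A point $\Phi_{\xi_i,s}(Y')$ with $Y'\in V_{i-1}$ and $s<1+\tau_i$ splits into $\Phi_{\xi_i,s'}(Y')$ and $\Phi_{\xi_i,1+\tau_i}(Y')\in V_i$. The first point is as close to $K$ as we wish if $s'$ is small. For $s=1$, the weight of the second is at most $1/(1+\tau_i)$. Continuing along the path, we leave atoms near $K$ and one atom in $\mathcal Q$. A point of a column either lies in a cube $V_0$ or splits in the $e$-direction into points of two such cubes. So every $Y\in\Sigma$ is the barycenter of a laminate whose atoms are near $K$ or in $\mathcal Q$, with at least one in $\mathcal Q$.

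All coordinate directions belong to $\Lambda$. A point of $\mathcal Q$ therefore splits within $\mathcal Q$, one coordinate of $P$ at a time, into points of the columns, one near each vertex. Two of these have $A$-components at distance at least $\delta$, and further splitting cannot decrease the diameter of the set of $A$-components. After following the paths, at most a fixed fraction $\vartheta_0<1$ of the mass returns to $\mathcal Q$. Repeating this $i$ times leaves mass at most $\vartheta_0^i$ away from $K$.
\end{proof}

Next we add variables $w\in\R^m$ for the velocity and $q\in\R^n$ for the energy flux. Fix $k$ and $\sigma>0$. For $z=(A,B,e,w,q)$ let
\[
\Delta(z)=|B-DF(A)|+|e-F(A)|+|q-B^Tw|+\big|\sigma^2-|w|^2\big|.
\]
Let $\Gamma$ be the closure of the set of vectors
\begin{equation}\label{wave}
(a\otimes\xi,\ b,\ \hat e,\ ca,\ \hat q),\qquad|\xi|=1,\quad b\xi=0,\quad\hat q\cdot\xi=c\hat e,\quad c\in\R.
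\end{equation}
It contains the vectors
\begin{equation}\label{types}
(a\otimes\xi,b,\hat e,0,b^Tw)\quad(b\xi=0),\qquad(0,\alpha\otimes\beta,0,\alpha,\hat q),
\end{equation}
where $w,\alpha\in\R^m$ and $\beta,\hat q\in\R^n$ are arbitrary. For the first take $c=0$. For the second take $\xi\perp\beta$, $a=\alpha/c$, $\hat e=\hat q\cdot\xi/c$, and let $c\to\infty$.

\begin{defn}\label{Wdef}
The set $\W$ consists of those $z$ for which there are $\alpha\in\R^m\setminus\{0\}$, $\beta\in\R^n$ and $\mu\in(0,1)$ such that $q-B^Tw=\mu(1-\mu)|\alpha|^2\beta$ and
\[
(A,B+s\,\alpha\otimes\beta,e)\in\Sigma,\qquad|w+s\alpha|<\sigma\qquad(-\mu\le s\le1-\mu).
\]
\end{defn}

\begin{pro}\label{W}
The set $\W$ is open and bounded. For all $z\in\W$ and $\epsilon\in(0,1)$ there is a $\Gamma$-laminate $(\mu_i,z_i)$ in $\W$ with barycenter $z$ such that
\begin{equation}\label{lam}
\sum\mu_i\Delta(z_i)<\epsilon,\qquad\sum\mu_i|z_i-z|\le C(\Delta(z)+\epsilon)^{1/2},
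\end{equation}
and two of its atoms have $A$-components at distance at least $\delta R_k$. The constant $C$ does not depend on $z$ or $\epsilon$.
\end{pro}

\begin{proof}
For fixed $\alpha$ and $\mu$, the vector $\beta$ is a continuous function of $z$. So $\W$ is open. Taking $\beta=0$ shows that $\W$ contains the bounded set
\[
\W_0=\{z:(A,B,e)\in\Sigma,\ |w|<\sigma,\ q=B^Tw\}.
\]
Let $z\in\W$, and let $z^+,z^-\in\W_0$ be the points corresponding to $s=1-\mu$ and $s=-\mu$ in Definition \ref{Wdef}. With weights $\mu$ and $1-\mu$, the variable $s$ has mean $0$ and variance $\mu(1-\mu)$. Hence $z=\mu z^++(1-\mu)z^-$, and $\W$ is bounded. The same computation shows that the whole segment $[z^-,z^+]$ lies in $\W$. Its direction is of the second type in \eqref{types}.

So we may first split $z$ into points of $\W_0$. The laminates of Lemma \ref{Sigma} lift to $\W_0$ if we keep $w$ fixed and put $q=B^Tw$; the directions are of the first type. Finally we split in $w$, using the second type with $\beta=0$, until $|w|$ is close to $\sigma$. This gives the first inequality in \eqref{lam} and the two distant atoms.

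The $A$-components of all splittings have rank at most one, and $F-\nu|\cdot|^2$ is rank-one convex. Using $\sum\mu_ie_i=e$ and $|w_i|<\sigma$, we obtain
\begin{gather*}
\nu\sum\mu_i|A_i-A|^2\le\sum\mu_iF(A_i)-F(A)\le\Delta(z)+\epsilon,\\
\sum\mu_i|w_i-w|^2=\sum\mu_i|w_i|^2-|w|^2\le\Delta(z).
\end{gather*}
Since $|z_i-z|\le C\big(|A_i-A|+|w_i-w|+\Delta(z_i)+\Delta(z)\big)$ on $\W$, the second inequality follows.
\end{proof}

\section{Convex integration and proofs of Theorems \ref{T1} and \ref{T2}}

For $U\subset\R^{n+1}$ write $U_t=\{x:(x,t)\in U\}$. Call a bounded open set $U$ \emph{regular} if $|(\partial U)_t|=0$ for every $t$. Let $\mathcal Z(U)$ be the space of fields $\zeta=(D\varphi,\Psi,\eta,\varphi_t,\gamma)$ such that $\varphi,\Psi,\eta,\gamma$ are smooth, compactly supported in $U$, and satisfy
\begin{equation}\label{lin}
\varphi_t=\dv\Psi,\qquad\eta_t=\dv\gamma.
\end{equation}
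The second equation and the compact support imply that $\int\eta(x,t)\,dx=0$ for all $t$.

\begin{lem}\label{block}
Let $(\mu_i,z_i)$ be a $\Gamma$-laminate with barycenter $z$, and let $S$ be the union of $\{z\}$ and the segments used in its splittings. For every regular $U$ and every $\epsilon>0$ there are $\zeta\in\mathcal Z(U)$ and disjoint regular sets $U_i\subset U$ such that
\begin{gather*}
|\varphi|<\epsilon\ \mbox{ and }\ \dist(z+\zeta,S)<\epsilon\ \mbox{ on }U,\qquad|z+\zeta-z_i|<\epsilon\ \mbox{ on }U_i,\\
\big||(U_i)_t|-\mu_i|U_t|\big|<\epsilon\quad\mbox{for all }t.
\end{gather*}
\end{lem}

\begin{proof}
By induction it suffices to treat one splitting, $z=\mu_1z_1+\mu_2z_2$. Approximate $z_1-z_2$ by a vector $\hat z$ of the form \eqref{wave}. For $f\in C_c^\infty(U)$ put $g=\xi\cdot Df$ and
\begin{equation}\label{pot}
\begin{aligned}
\varphi&=ga,&\Psi&=f_t\,a\otimes\xi+(\xi\cdot Dg)b-(bDg)\otimes\xi,\\
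\eta&=(\xi\cdot Dg)\hat e,&\gamma&=\hat e\,g_t\,\xi+(\xi\cdot Dg)\hat q-(\hat q\cdot Dg)\xi.
\end{aligned}
\end{equation}
These fields satisfy \eqref{lin}.

The sets $\{y\in\bar U:\dist(y,\partial U)\le s\}$ are compact. The measures of their slices are upper semicontinuous in $t$ and decrease to $0$ as $s\downarrow0$, hence do so uniformly by Dini's argument. So there is a finite union of open balls $U'\Subset U$ with $\sup_t|U_t\setminus U'_t|$ as small as we wish. Take $\chi\in C_c^\infty(U;[0,1])$ equal to $1$ on $U'$.

Choose a smooth $1$-periodic function $H$ with $-\mu_1\le H''\le\mu_2$. We require $H''=\mu_2$ on an open interval $I_1\subset(0,1)$ of length close to $\mu_1$, and $H''=-\mu_1$ on an open interval $I_2\subset(0,1)$ of length close to $\mu_2$. For $f=N^{-2}\chi H(N(x\cdot\xi+ct))$, formulas \eqref{wave} and \eqref{pot} give
\[
\varphi=O(1/N),\qquad\zeta=\chi H''\hat z+O(1/N).
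\]
The sets $U_i=U'\cap\{N(x\cdot\xi+ct)\in I_i+\mathbb Z\}$ are regular, because $\xi\ne0$. Each line parallel to $\xi$ meets $U'_t$ in a bounded number of intervals. Therefore $|(U_i)_t|=|I_i||U'_t|+O(1/N)$ uniformly in $t$. Take $N$ large.
\end{proof}

\begin{pro}\label{cell}
Assume $\delta R_k\ge4$. Let $U$ be regular, $z_0\in C(\bar U;\W)$ and $\epsilon_0>0$. There is a uniformly bounded sequence in $\mathcal Z(U)$ that converges in $C(\R;L^1(\R^n))$ to a field $\zeta$ such that $|\varphi|\le\epsilon_0$ and, for every $t$,
\begin{itemize}
\item[(a)] $\Delta(z_0+\zeta)=0$ almost everywhere in $U_t$;
\item[(b)] the $A$-component of $z_0+\zeta$ has essential oscillation at least $1$ on every ball in $U_t$.
\end{itemize}
\end{pro}

\begin{proof}
We describe one stage, starting from $z\in C(\bar U;\W)$ and $\epsilon\in(0,\frac14)$. For $y\in\bar U$ choose a laminate for $z(y)$ by Proposition \ref{W}. Choose $\epsilon_y\le\epsilon$ such that the $2\epsilon_y$-neighborhood of its segments lies in $\W$. Then choose a ball about $y$, of radius less than $\epsilon$, on which $|z-z(y)|<\epsilon_y$.

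Finitely many of these balls, $D_1,\dots,D_L$, cover $\bar U$. The sets $U^l=(U\cap D_l)\setminus\bigcup_{i<l}\bar D_i$ are regular and disjoint, and they cover every slice of $U$ up to a null set. Apply Lemma \ref{block} in each $U^l$, with a tolerance $\epsilon'\le\min_l\epsilon_{y_l}$ that we may take as small as we please. Adding the resulting fields to $z$ gives $z'\in C(\bar U;\W)$. By \eqref{lam} and the Cauchy--Schwarz inequality, for small $\epsilon'$ and all $t$,
\begin{equation}\label{stage}
\int_{U_t}\Delta(z')\le C\epsilon,\qquad\int_{U_t}|z'-z|\le C\Big(\int_{U_t}\Delta(z)+\epsilon\Big)^{1/2}.
\end{equation}
Here $C$ depends only on $F$, $\sigma$, $\W$ and $U$.

Let $(x,t)\in U$ be at distance at least $4\epsilon$ from $\partial U$. Some slice $U^l_t$ meets $B_\epsilon(x)$ in a set of measure at least $|B_\epsilon|/L$, and this slice lies in $B_{3\epsilon}(x)$. If $\epsilon'$ is small, independently of $(x,t)$, all the sets $(U^l_i)_t$ from Lemma \ref{block} are nonempty. So the $A$-component of $z'(\cdot,t)$ differs by more than $3$ at two points of $B_{3\epsilon}(x)$. By uniform continuity there is $r'>0$, independent of $(x,t)$, such that its averages over two balls of radius $r'$ in $B_{4\epsilon}(x)$ differ by more than $2$. Adding a gradient $D\varphi$ changes each average by at most $n\|\varphi\|_{L^\infty}/r'$.

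Now iterate with $\epsilon=5^{-j}$, $j\ge1$. By \eqref{stage}, the perturbations are summable in $C(\R;L^1)$, and the limit satisfies (a). Their partial sums are bounded because $\W$ is. At each stage choose $\epsilon'$ so small that the sup norms of all the functions $\varphi$ sum to at most $\epsilon_0$, and that those after stage $j$ sum to less than $r'_j/(2n)$. Then (b) holds too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $F$ be given by Proposition \ref{F}, and let $\epsilon>0$. Put $d(y)=\min\{1,\dist(y,\partial\Omega_T)\}$ and $\sigma_0=\frac12(\sigma-\|\bar u_t\|_{L^\infty})$. Mollifying with a partition of unity, we find $\tilde u\in C^\infty(\Omega_T;\R^m)$ with
\[
|\tilde u-\bar u|\le\epsilon d,\qquad|D\tilde u|\le\|D\bar u\|_{L^\infty}+1,\qquad|\tilde u_t|\le\sigma-\sigma_0.
\]
Let $\tilde B(\cdot,t)$ be the gradient of the Newtonian potential of $\tilde u_t(\cdot,t)\mathbf 1_\Omega$. It is continuous on $\Omega_T$, bounded by $C(\Omega)\sigma$, and satisfies $\dv\tilde B=\tilde u_t$. With $B_k^*=\lambda_kR_kB^*$, define $z_0=(D\tilde u,B_0,e_0,\tilde u_t,q_0)$ by
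\[
B_0=B_k^*+\tilde B,\qquad e_0=\lambda_kR_k^2e^*+\langle B_k^*,D\tilde u\rangle-\sigma^2t,\qquad q_0=(B_k^*)^T\tilde u_t.
\]
Then
\begin{equation}\label{sub}
\tilde u_t=\dv B_0,\qquad\partial_te_0-\dv q_0+\sigma^2=0.
\end{equation}

The quantity $q_0-B_0^T\tilde u_t=-\tilde B^T\tilde u_t$ is bounded independently of $k$ and $\epsilon$. In Definition \ref{Wdef} take $\mu=\frac12$ and $|\alpha|=\sigma_0$, so that $\beta$ is bounded too. The segment in that definition then differs from the center of $\mathcal Q_k$ by $O(1)$ in $A$ and $B$, and by $O(\lambda_kR_k)$ in $e$. The corresponding half-sides of $\mathcal Q_k$ are $\delta R_k$, $\delta\lambda_kR_k$ and $\delta\lambda_kR_k^2$. We can therefore fix $k$, independently of $\epsilon$, such that $\delta R_k\ge4$ and $z_0\in C(\Omega_T;\W)$.

Take a locally finite cover of $\Omega_T$ by open balls $D_l\subset\Omega_T$ with $\operatorname{diam}D_l\le\dist(D_l,\partial\Omega_T)$. The \emph{cells} $U^l=D_l\setminus\bigcup_{i<l}\bar D_i$ are regular and cover every slice up to a null set. Apply Proposition \ref{cell} in each cell, with $|\varphi^l|\le\epsilon\min_{\bar D_l}d$, and set
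\[
u=\tilde u+\sum_l\varphi^l,\qquad z=z_0+\sum_l\zeta^l=(Du,B,e,u_t,q).
\]
Since $\W$ is bounded, $u$ is bounded in $W^{1,\infty}$ independently of $\epsilon$. Also $|u-\bar u|\le2\epsilon d$. This gives (a) and the weak* convergence as $\epsilon\to0$.

By \eqref{lin} and \eqref{sub}, $u_t=\dv B$ and $e_t-\dv q+\sigma^2=0$ in distributions. Since $\Delta(z)=0$ almost everywhere, we have $B=DF(Du)$, $e=F(Du)$, $q=B^Tu_t$ and $|u_t|=\sigma$. Thus \eqref{GF} and (b) hold. The sum defining $z$ is locally finite and bounded, and its terms are continuous in time with values in $L^1$. This gives (c). Property (d) follows from Proposition \ref{cell}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Carry out the preceding proof on $\Omega\times(-1,T+1)$ with $\bar u(x,t)=v(x)$ and $\sigma=1$, and let $u_0=u(\cdot,0)$. As $\epsilon\to0$, these data converge weakly* to $v$.

For every $t$ we have $F(Du)=e$ almost everywhere in $\Omega$, and the perturbations of $e_0$ have zero spatial integral. Moreover $\int_\Omega D\tilde u\,dx=\int_\Omega Dv\,dx$. Hence
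\[
\mathcal E(u(\cdot,t))=\int_\Omega e_0(x,t)\,dx=\mathcal E(u_0)-|\Omega|t.
\]
As $|u_t|=1$, this is \eqref{GE}. So $u$ restricts to an energy solution with datum $u_0$. The same is true if we make different choices in cells contained in $\Omega_T$.

In any nonempty cell $U$, formulas \eqref{pot} provide a small $\zeta\in\mathcal Z(U)$ with $\varphi\not\equiv0$ and $z_0+\zeta\in C(\bar U;\W)$. Apply Proposition \ref{cell} to $z_0$ and to $z_0+\zeta$. We obtain solutions in $U$ that are arbitrarily close to $\tilde u$ and to $\tilde u+\varphi$, respectively. In particular, each cell admits two different choices.

The cells shrink near the lateral boundary, so there are distinct nonempty cells $U^{l_i}\subset\Omega_T\cap\{t<1/i\}$, $i\ge1$. Each sequence in $\{0,1\}^{\mathbb N}$ selects one of two choices in each of them. Sequences that differ in infinitely many places give solutions that differ on every $\Omega\times(0,\tau)$. There are uncountably many sequences that pairwise differ in this way, which proves (a).

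For (b), fix a nonempty cell $U\subset\Omega_T$. The smooth maps $\tilde u$ and $\tilde u+\varphi$ cannot both solve \eqref{GF} in $U$. If they did, $\varphi\in C_c^\infty(U)$ would solve a linear parabolic system whose coefficients are smooth and satisfy the strong Legendre--Hadamard condition. G\aa rding's and Gronwall's inequalities would then force $\varphi=0$. Keep $u$ fixed outside $U$, and let the solutions in $U$ converge to one of these two maps that is not a solution.
\end{proof}

\begin{remk}
Only one scale $k$ is used for a given $\bar u$ and $\sigma$. If all members of $\mathcal F$ with index larger than $k$ are discarded, the resulting $F$ has bounded Hessian. So for $m=n=2$ the conclusions of Theorems \ref{T1} and \ref{T2} hold with a bounded Hessian if $F$ is allowed to depend on the data. We do not know whether a single $F$ on $\M^{2\times2}$ with bounded Hessian can give nonuniqueness for all \emph{smooth} data.
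\end{remk}

\section{The obstruction for quadratic growth on $\M^{2\times2}$}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $G=F-\nu|\cdot|^2$ be polyconvex. For each $A$ choose $d(A)\in\R$ such that
\begin{equation}\label{supp}
G(X)\ge G(A)+\langle DG(A),X-A\rangle+d(A)\det(X-A)\quad\mbox{for all }X.
\end{equation}
Letting $|X|\to\infty$ and using the growth bound shows that $d$ is bounded. Let $d_+=\sup d$ and $d_-=\inf d$. Applying \eqref{supp} at two fixed matrices where $d$ is close to $d_+$ and to $d_-$, we obtain
\[
G(X)\ge\max\{d_+\det X,\ d_-\det X\}-\nu|X|^2-C.
\]
On the other hand, \eqref{supp} with $X=0$ gives
\[
\langle DG(A),A\rangle\ge G(A)-G(0)+\min\{d_+\det A,\ d_-\det A\}.
\]
The maximum and the minimum add up to $(d_++d_-)\det A$. Hence the function $\tilde F=F-\frac12(d_++d_-)\det$ satisfies
\begin{equation}\label{coer}
\langle D\tilde F(A),A\rangle\ge\nu|A|^2-C.
\end{equation}
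It generates the same flow as $F$. By rank-one convexity and quadratic growth, $|D\tilde F(A)|\le C(1+|A|)$.

Let $u$ be a Lipschitz solution, and let $\chi$ be smooth with compact support in $x$. Testing with $\chi^2u$, and using \eqref{coer} and Young's inequality, we get for almost every $t$
\begin{equation}\label{cac}
\frac\nu2\int_\Omega\chi^2|Du|^2\le C\int_\Omega\big(\chi^2+|u|^2|D\chi|^2\big)-\int_\Omega\chi^2u\cdot u_t,
\end{equation}
where $C$ depends only on $F$.

(a) Take a nonzero $\chi\in C_c^\infty(\Omega_T)$ and integrate \eqref{cac} in time. After integrating the last term by parts, we obtain
\[
\int_{\Omega_T}\chi^2|Du|^2\le C_\chi\Big(1+\int_{\Omega_T}|u|^2\Big).
\]
This inequality passes to $L^2$ limits by lower semicontinuity. It fails for $u=(N^{-1/2}\chi\sin(Nx_1),0)$ when $N$ is large.

(b) Choose disjoint balls $B_{2r_i}(x_i)\subset\Omega$ with $r_i\to0$, and $v\in C_c^\infty(B_1;\R^2)$ with $|v|\le1$. The map
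\[
u_0(x)=\sum_ir_i\,v\big((x-x_i)/r_i\big)
\]
is Lipschitz. Suppose that $u$ is a Lipschitz solution with $u(\cdot,0)=u_0$. In \eqref{cac} take $\chi\in C_c^\infty(B_{2r_i}(x_i);[0,1])$ equal to $1$ on $B_{r_i}(x_i)$, with $|D\chi|\le2/r_i$. Let $t\to0$, use lower semicontinuity, and divide by $r_i^2$. The result is
\[
\int_{B_1}|Dv|^2\le C'\big(1+r_i\|u_t\|_{L^\infty}\big),
\]
where $C'$ depends only on $F$. If $v$ was chosen with $\int_{B_1}|Dv|^2>C'$, letting $i\to\infty$ gives a contradiction.
\end{proof}

\end{document}
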